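\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\der{\partial}
\def\s{\sigma}
\def\l{\lambda}
\def\L{\Lambda}
\def\G{\Gamma}
\def\S{\Sigma}
\def\CJ{{\cal J}}
\def\CA{{\cal A}}
\def\gm{\mathfrak{m}}
\def\dv{\mathop{\rm div}\nolimits}
\def\ra{\rightarrow}

\begin{document}


\title{The Jacobian group of the Grassmann algebra, its dimension and
generators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bavula proved that the Jacobian group $\S$ of the Grassmann algebra
$\L_n$, $n\geq 4$, over a commutative ring is a unipotent group whose
underlying variety is an affine space, with
$$\dim (\S )=\begin{cases}
(n-1)2^{n-1}-n^2+2& \text{for even $n$},\\
(n-1)2^{n-1}-n^2+1& \text{for odd $n$},
\end{cases}$$
and that the Jacobian map is onto for odd $n$ and has a hypersurface as
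its image for even $n$. We deduce this, and the description of the
Jacobian ascents, from one triangular change of coordinates and Berezin's
formula for a change of odd variables. The hypersurface turns out to be
$\int u^{-1}=0$. Minimal sets of generators for $\S$ and for the ascents
are then obtained from two Lie brackets. Everything that is used,
including Berezin's formula, is proved here.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The group $\G$ and Berezin's formula.
\item The dimension of $\S$, the image of the Jacobian map and the
Jacobian ascents.
\item Minimal sets of generators for $\S$ and for the Jacobian ascents.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper, $K$ is any nonzero commutative ring with $1$, $n\geq 4$,
$I:=\{1,\ldots ,n\}$ and $N:=[\frac{n-1}{2}]$. We put $\pi_n:=1$ for odd
$n$ and $\pi_n:=2$ for even $n$. The {\em Grassmann algebra} $\L_n$ over
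$K$ has anticommuting generators $x_1,\ldots ,x_n$ of square zero. Its
elements are written as
$$u=\sum_{\alpha\subseteq I}u_\alpha x^\alpha ,\;\; u_\alpha\in K,$$
where $x^\alpha$ is the product of the $x_i$, $i\in\alpha$, in increasing
order. The top coefficient $\int u:=u_I$ is the {\em Berezin integral} of
$u$. Let $\gm :=(x_1,\ldots ,x_n)$, and let $\der_1,\ldots ,\der_n$ be the
left partial derivatives. These are the $K$-linear maps with
$\der_i(x_j)=\delta_{ij}$ and
$\der_i(fg)=\der_i(f)g+(-1)^{\deg f}f\der_i(g)$ for homogeneous $f$.

{\bf The Jacobian group and the Jacobian ascents}. Let $\G$ be the group
of automorphisms
$$\s :x_i\mapsto x_i+b_i,\;\; b_i\in\gm^3\;\text{odd},\;\; i\in I,$$
and let $\G^{2s+1}$ be the subgroup where all $b_i\in\gm^{2s+1}$. Denote
by $E$ the group of even elements of $1+\gm^2$. The {\em Jacobian map},
the {\em Jacobian group} and the {\em Jacobian ascents} are
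$$\CJ :\G\ra E,\;\s\mapsto\det (\der_j\s (x_i));\;\;\;\;
\S :=\CJ^{-1}(1);\;\;\;\;
\G_{2s}:=\{\s\in\G\, |\,\CJ (\s )\in 1+\gm^{2s}\}.$$
As in \cite{Bav}, {\em affine} means that the algebra of regular functions
is a polynomial algebra over $K$. A {\em minimal set of generators} is a
family of subgroups isomorphic to $(K,+)$ which generates the abstract
group and from which no member can be removed.

{\bf The main theorem}. We give a short proof of the main result of
Bavula's paper \cite{Bav}. It consists of the following four statements
(Theorems 6.1, 6.3, 7.1, 7.9 and Corollaries 7.5, 7.7, 7.8 in the arXiv
version of \cite{Bav}).

\begin{itemize}
\item (Theorem \ref{main}.(1)) {\em $\S$ is a unipotent affine group of
dimension $(n-1)2^{n-1}-n^2+\pi_n$, with explicit coordinates.}
\item (Theorem \ref{main}.(2)) {\em The image of $\CJ$ is affine and
isomorphic to $\G /\S$. It is all of $E$ for odd $n$. For even $n$ it is
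closed of codimension $1$ and is defined by one equation.}
\item (Theorem \ref{main}.(3)) {\em For $1\leq s\leq N$, the group
$\G_{2s}=\G^{2s+1}\S$ is closed and affine of dimension
$\dim (\S )+\sum_{k=s}^N\binom{n}{2k}$, and
$\G =\G_2\supsetneq\G_4\supsetneq\cdots\supsetneq\G_{2N+2}=\S$.}
\item (Theorem \ref{gen}) {\em If $n$ is odd or $\frac12\in K$, then an
explicit family of cubic one-parameter subgroups is a minimal set of
generators for $\S$.}
\end{itemize}

The proof gives slightly more. The equation of the image, whose existence
is shown in \cite{Bav}, is found in closed form: $\int u^{-1}=0$. The
assumption $n\geq 7$, made there in the last statement, is not needed. We
also list a minimal set of generators for each ascent.

{\bf The idea of the proof}. If $\alpha$ is a nonempty proper subset of
$I$ of even size and $i\notin\alpha$, then the coefficient of
$x_ix^\alpha$ in $\s (x_i)$ occurs linearly in $\CJ (\s )_\alpha$. So we
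can use $\CJ (\s )_\alpha$ in its place as a coordinate on $\G$. This
accounts for all the coefficients of the Jacobian except the top one for
even $n$, and Berezin's formula expresses that one through the others. In
the new coordinates, $\S$ and the ascents are coordinate subspaces and
$\CJ$ is a projection.

{\bf Earlier work}. The only previous proof known to us is that of
\cite{Bav}. It writes $\S$ as a product $\S'\S''$ of two auxiliary
subgroups, constructs normal forms for them with the help of further
groups $\Phi$ and $\Phi'^{2s+1}$, and computes iterated group commutators.
None of this is needed below, and we do not reprove the results of
\cite{Bav} on these auxiliary groups or on the full automorphism group. We
do keep several ingredients of \cite{Bav}: the chain rule, the divergence
as the linear part of $\CJ$, the choice of the largest index outside
$\alpha$, and the generators themselves. Our brackets (\ref{brackets}) are
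infinitesimal counterparts of commutators computed there.

Lemma \ref{berezin} is due to Berezin \cite{Ber66, Ber67}. We prove it
over $K$ by the classical device of changing one variable at a time (cf.
\cite[Chapter 10]{Rud}). The use of divergence-free leading terms in
Section \ref{GEN} is the method of Anick \cite{An} for polynomial
automorphisms; see \cite{DLM} for a recent treatment of truncated
polynomial algebras. The modules $W_t$ and $S_t$ of that section are
graded components of the Lie superalgebras $W(n)$ and $S(n)$ of
\cite{Kac}. No result from these sources is assumed.

\section{The group $\G$ and Berezin's formula}\label{BER}

In this section, we find an equation that every Jacobian satisfies.

{\bf The chain rule}. Even elements of $\L_n$ are central. Odd elements
anticommute and have square zero, so any $n$ of them are the images of
$x_1,\ldots ,x_n$ under a unique endomorphism. For $\s\in\G$, the operator
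$1-\s$ preserves parity and maps $\gm^k$ into $\gm^{k+2}$. Hence
$\s^{-1}=\sum_{k=0}^n(1-\s )^k$ exists and lies in $\G$. Thus $\G$ is an
affine group, with the coefficients of the $b_i$ as coordinates. It is
unipotent, being unitriangular in the basis $\{ x^\alpha\}$ ordered by
degree.

For $\s\in\G$ and $f\in\L_n$ we have
$\der_j\s (f)=\sum_k\s (\der_kf)\,\der_j\s (x_k)$. Indeed, the two sides
agree on the generators, and each is a $K$-linear function $\delta$ of $f$
with $\delta (fg)=\delta (f)\s (g)+(-1)^{\deg f}\s (f)\delta (g)$. Putting
$f=\tau (x_i)$ and taking determinants, we get
\begin{equation}\label{chain}
\CJ (\s\tau )=\CJ (\s )\,\s (\CJ (\tau )),\;\;\;\s ,\tau\in\G .
\end{equation}
Therefore $\S$ and $\G_{2s}$ are subgroups, and the nonempty fibres of
$\CJ$ are the cosets $\s\S$.

\begin{lemma}\label{berezin}
{\rm (Berezin)} Let $\s\in\G$. Then $\int\CJ (\s )^{-1}\s (f)=\int f$ for
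all $f\in\L_n$. In particular, $\int\CJ (\s )^{-1}=0$.
\end{lemma}

{\it Proof}. Put $T_\s (f):=\CJ (\s )^{-1}\s (f)$. Suppose first that $\s$
fixes all the generators except $x_i$. Write $\s (x_i)=x_iu+v$ and
$f=x_ig+h$, where $u,v,g,h$ do not involve $x_i$. Then $\CJ (\s )=u$ and
$$T_\s (f)=x_ig+u^{-1}(vg+h).$$
So $T_\s (f)-f$ does not involve $x_i$, and its integral is zero.

For arbitrary $\s$, let $\s_i\in\G$ agree with $\s$ on $x_1,\ldots ,x_i$
and fix the other generators. Then
$\s =(\s_0^{-1}\s_1)\cdots (\s_{n-1}^{-1}\s_n)$, and the $i$th factor
fixes all the generators except $x_i$. Since $T_{\s\tau}=T_\s T_\tau$ by
(\ref{chain}), the formula follows. For the last claim take $f=1$. $\Box$

{\bf The variety $X$}. By Lemma \ref{berezin}, $\CJ$ takes its values in
$$X:=\{ u\in E\, |\,\textstyle\int u^{-1}=0\}.$$
Let $\CA$ be the set of all $\alpha\subset I$ with $|\alpha |$ even and
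$0<|\alpha |<n$, so that $|\CA |=2^{n-1}-\pi_n$. If $n$ is odd then $X=E$,
because $u^{-1}$ is even. If $n$ is even then, by the expansion
$u^{-1}=\sum_k(1-u)^k$, the equation of $X$ reads
\begin{equation}\label{eqX}
u_I=\sum_{k=2}^{n/2}\int (1-u)^k,
\end{equation}
and the right-hand side is a polynomial in the $u_\alpha$,
$\alpha\in\CA$, only. In both cases, {\em $X$ is an affine space with
coordinates $u_\alpha$, $\alpha\in\CA$}. Its origin is $u=1$.

{\it Example}. For $n=4$, equation (\ref{eqX}) is
$u_{1234}=2(u_{12}u_{34}-u_{13}u_{24}+u_{14}u_{23})$.

\section{The dimension of $\S$, the image of the Jacobian map and the
Jacobian ascents}\label{DIM}

In this section, the Jacobian is made a part of a coordinate system on
$\G$ (Theorem \ref{coord}). The first three statements of the Introduction
are then read off (Theorem \ref{main}).

{\bf Free and bound pairs}. By a {\em pair} we mean $(i,\alpha )$ with
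$\alpha\subset I$, $|\alpha |\geq 2$ and $i\in I\setminus\alpha$. There
are $n(2^{n-1}-n)$ pairs. They label the coordinates $c_{i,\alpha}$ on
$\G$:
$$b_i=\s (x_i)-x_i=\sum_{|\alpha |\;{\rm even}}c_{i,\alpha}\,x_ix^\alpha
+\sum_{|\alpha |\;{\rm odd}}c_{i,\alpha}\,x^\alpha .$$
For $\alpha\in\CA$, let $m(\alpha ):=\max (I\setminus\alpha )$. We call
the pairs $(m(\alpha ),\alpha )$, $\alpha\in\CA$, {\em bound} and all the
others {\em free}. The set $F$ of free pairs has
\begin{equation}\label{count}
|F|=n(2^{n-1}-n)-(2^{n-1}-\pi_n)=(n-1)2^{n-1}-n^2+\pi_n
\end{equation}
elements.

\begin{theorem}\label{coord}
The map
$$\Psi :\G\ra K^F\times X,\;\;\;
\s\mapsto\bigl( (c_{i,\alpha})_{(i,\alpha )\in F},\;\CJ (\s )\bigr),$$
is a bijection. Both $\Psi$ and $\Psi^{-1}$ are given by polynomials with
integer coefficients that do not depend on $K$.
\end{theorem}

{\it Proof}. Expanding the determinant gives
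\begin{equation}\label{expand}
\CJ (\s )=1+\sum_{i=1}^n\der_ib_i+R,
\end{equation}
where $\der_ib_i=\sum_{|\alpha |\;{\rm even}}c_{i,\alpha}x^\alpha$ and $R$
is a signed sum of products of two or more elements $\der_kb_j$. These
elements lie in $\gm^2$, and a coordinate $c_{j,\beta}$ occurs in them
only in degrees $\geq |\beta |-1$. So it occurs in $R$ only in degrees
$\geq |\beta |+1$. Thus $R_\alpha$ is an integer polynomial, without
constant term, in the $c_{j,\beta}$ with $|\beta |<|\alpha |$.

Let $u\in X$. Since $\CJ (\s )$ also lies in $X$, we have $\CJ (\s )=u$
iff $\CJ (\s )_\alpha =u_\alpha$ for all $\alpha\in\CA$, that is, iff
\begin{equation}\label{solve}
c_{m(\alpha ),\alpha}=u_\alpha
-\sum_{i\notin\alpha ,\; i<m(\alpha )}c_{i,\alpha}-R_\alpha ,
\;\;\;\;\alpha\in\CA .
\end{equation}
The pairs in the sum are free. By induction on $|\alpha |$, for any $u$
and any values of the free coordinates the system (\ref{solve}) has
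exactly one solution for the bound coordinates, and this solution is given
by integer polynomials. $\Box$

The theorem holds, with the same polynomials, over every commutative
$K$-algebra. So $\Psi$ is an isomorphism of schemes over $K$, whether or
not $K$ is infinite or reduced.

\begin{theorem}\label{main}
Let $K$ be an arbitrary nonzero commutative ring, $n\geq 4$.
\begin{enumerate}
\item $\S$ is a closed unipotent subgroup of $\G$. It is affine (hence
rational), with coordinates $c_{i,\alpha}$, $(i,\alpha )\in F$, and
$\dim (\S )=(n-1)2^{n-1}-n^2+\pi_n$.
\item ${\rm im}(\CJ )=X$, and $\CJ$ induces an isomorphism
$\G /\S\simeq X$ of affine varieties of dimension $2^{n-1}-\pi_n$. For odd
$n$, $\CJ$ is onto. For even $n$, its image is the hypersurface
(\ref{eqX}), which meets $1+Kx^I$ only in $1$ and projects isomorphically
onto $E/(1+Kx^I)$.
\item For $1\leq s\leq N$, the subgroup $\G_{2s}$ is closed and affine of
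dimension $\dim (\S )+\sum_{k=s}^N\binom{n}{2k}$, and
$\G_{2s}=\G^{2s+1}\S$. Moreover,
$\G =\G_2\supsetneq\G_4\supsetneq\cdots\supsetneq\G_{2N+2}=\S$. In
particular, $\G_n=\S$ for even $n$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. $\Psi$ identifies $\S$ with $K^F\times\{ 1\}$; now use
(\ref{count}).

2. For $u\in X$, the element $\phi_u:=\Psi^{-1}(0,u)$ has Jacobian $u$. By
(\ref{chain}), the map $X\times\S\ra\G$, $(u,\tau )\mapsto\phi_u\tau$, has
the polynomial inverse $\s\mapsto (\CJ (\s ),\phi_{\CJ (\s )}^{-1}\s )$.
So $\G /\S\simeq X$. The rest follows from the description of $X$ in
Section \ref{BER}, since $u(1+\l x^I)=u+\l x^I$.

3. Under $\Psi$, the group $\G_{2s}$, $1\leq s\leq N+1$, is the coordinate
subspace on which $u_\alpha =0$ for all $\alpha\in\CA$ with
$|\alpha |<2s$. This gives everything except the equality
$\G_{2s}=\G^{2s+1}\S$. The inclusion $\supseteq$ holds by (\ref{chain})
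and (\ref{expand}). Conversely, let $\s\in\G_{2s}$ and $u=\CJ (\s )$. By
(\ref{solve}) and induction, all the coordinates $c_{i,\alpha}$ of
$\phi_u$ with $|\alpha |<2s$ vanish. Hence
$\s\in\phi_u\S\subseteq\G^{2s+1}\S$. $\Box$

\section{Minimal sets of generators for $\S$ and for the Jacobian
ascents}\label{GEN}

In this section, the question of generators is reduced to a calculation
with derivations.

{\bf Leading terms}. For $t\geq 1$, let $W_t$ be the $K$-module of
operators $D=\sum a_i\der_i$ with all $a_i$ homogeneous of degree $2t+1$.
They are ordinary derivations of $\L_n$ that raise degree by $2t$. Put
$$\dv D:=\sum\der_ia_i,\;\;\;\; S_t:=\{ D\in W_t\, |\,\dv D=0\}.$$
For $\s\in\G^{2t+1}$, let $\ell_t(\s ):=\sum a_i\der_i$, where $a_i$ is
the component of $b_i$ of degree $2t+1$. Multiplying out $\s (x^\alpha )$
shows that $\s -1-\ell_t(\s )$ raises degree by more than $2t$. Hence
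$\ell_t:\G^{2t+1}\ra W_t$ is a group homomorphism with kernel
$\G^{2t+3}$. For $\s\in\G$ and $\tau\in\G^{2t+1}$, the identity
$\s\tau\s^{-1}\tau^{-1}-1=[\s -1,\tau -1]\,\s^{-1}\tau^{-1}$, where
$[a,b]:=ab-ba$, gives
\begin{equation}\label{comm}
\s\tau\s^{-1}\tau^{-1}\in\G^{2t+3},\;\;\;\;
\ell_{t+1}(\s\tau\s^{-1}\tau^{-1})=[\ell_1(\s ),\ell_t(\tau )].
\end{equation}
By (\ref{expand}),
\begin{equation}\label{divJ}
\CJ (\tau )\equiv 1+\dv\ell_t(\tau )\mod\gm^{2t+2}.
\end{equation}

{\bf Two brackets}. For $i\neq j$, put $h_{ij}:=x_i\der_i-x_j\der_j$. Let
$p$ and $q$ be even elements that involve neither $x_i$ nor $x_j$. Let $r$
be an odd monomial in which $x_i$ and $x_j$ have exponents
$e_i,e_j\in\{ 0,1\}$, so that $h_{ij}(r)=(e_i-e_j)r$. Then
\begin{equation}\label{brackets}
[px_i\der_j,\, qx_j\der_i]=pq\, h_{ij},\;\;\;\;\;\;
[ph_{ij},\, r\der_j]=(1+e_i-e_j)\, pr\der_j.
\end{equation}
To check this, apply both sides to $x_i$ and $x_j$; all these derivations
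kill the other generators.

{\bf The subgroups $G_{i,\alpha}$}. For each free pair $(i,\alpha )$ with
$|\alpha |$ even, choose any index $j(i,\alpha )>i$ outside $\alpha$, for
instance $m(\alpha )$. (Such choices are the avoidance functions of
\cite{Bav}.) Define
$$D_{i,\alpha}:=\begin{cases}
x^\alpha\der_i& \text{if $|\alpha |$ is odd},\\
x^\alpha h_{i,j(i,\alpha )}& \text{if $|\alpha |$ is even and
$(i,\alpha )$ is free},\\
x^\alpha x_i\der_i& \text{if $(i,\alpha )$ is bound}.
\end{cases}$$
The $D_{i,\alpha}$ with $|\alpha |\in\{ 2t,2t+1\}$ form a basis of $W_t$:
since $j(i,\alpha )>i$, they arise from the monomial basis by a
unitriangular change. The divergence of $D_{i,\alpha}$ is $0$ for a free
pair and $x^\alpha$ for a bound one. So the free pairs give a basis of
$S_t$.

Let $G_{i,\alpha}$ consist of the automorphisms
$x_k\mapsto x_k+\l D_{i,\alpha}(x_k)$, $k\in I$, where $\l\in K$. They fix
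$x^\alpha$, and $(x^\alpha )^2=0$, so $G_{i,\alpha}$ is a subgroup
isomorphic to $(K,+)$. The automorphism with parameter $\l$ has leading
term $\l D_{i,\alpha}$. In the three cases above, its Jacobian is
respectively
$$1,\;\;\;\; (1+\l x^\alpha )(1-\l x^\alpha )=1,\;\;\;\; 1+\l x^\alpha .$$

\begin{theorem}\label{gen}
Suppose that $n$ is odd, or $n=4$, or $\frac12\in K$. Then
\begin{enumerate}
\item the subgroups $G_{i,\alpha}$ with $(i,\alpha )$ free and
$|\alpha |\in\{ 2,3\}$ are a minimal set of generators for $\S$;
\item for $1\leq s\leq N$, these subgroups and the subgroups
$G_{m(\alpha ),\alpha}$ with $|\alpha |=2s$ are a minimal set of
generators for $\G_{2s}$.
\end{enumerate}
\end{theorem}

{\it Proof}. We treat $\S =\G_{2N+2}$ as the case $s=N+1$, in which no
bound pair is listed. Let $H\subseteq\G_{2s}$ be the group generated by
the listed subgroups, and let $H_t:=\ell_t(H\cap\G^{2t+1})$, an additive
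subgroup of $W_t$. Then $S_1\subseteq H_1$, and so
$[S_1,H_{t-1}]\subseteq H_t$ for $t\geq 2$, by (\ref{comm}). Below,
$\l\in K$, and $p$ is a scalar multiple of a monomial of degree $2$.

{\it Step 1: $S_t\subseteq H_t$ for all $t$}. By induction, it is enough
to show that, for $t\geq 2$, each multiple of a basis element of $S_t$ is
a bracket of an element of $S_1$ with an element of $S_{t-1}$.

For $\l x^\alpha h_{ij}$ with $|\alpha |=2t$ and $i,j\notin\alpha$, write
$\l x^\alpha =pq$ and use the first identity in (\ref{brackets}).

For $\l x^\alpha\der_j$ with $|\alpha |=2t+1$ and $j\notin\alpha$, use the
second identity as follows. If there is an index
$i\notin\alpha\cup\{ j\}$, write $\l x^\alpha =pr$; here $e_i=e_j=0$.
Otherwise $n=2t+2$ is even and at least $6$, so $\frac12\in K$. Take
$i\in\alpha$ and write $\l x^\alpha =2pr$ with $x_i$ occurring in $r$;
here $e_i=1$ and $e_j=0$.

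{\it Step 2: $H_t=W_t$ for $s\leq t\leq N$}. (For $\S$ this step is
empty.) By Step 1, we only need $\l x^\alpha x_j\der_j\in H_t$ for
$|\alpha |=2t$ and $j=m(\alpha )$. For $t=s$ this is the leading term of a
generator. For $t>s$, take $i\in\alpha$ and write $\l x^\alpha x_j=pr$
with both $x_i$ and $x_j$ occurring in $r$. By (\ref{brackets}) and
induction, $\l x^\alpha x_j\der_j=[ph_{ij},r\der_j]\in H_t$.

{\it Step 3: $H=\G_{2s}$}. Let $1\leq t\leq N$ and
$\s\in\G_{2s}\cap\G^{2t+1}$. If $t<s$ then $\ell_t(\s )\in S_t$, by
(\ref{divJ}). So in all cases $\ell_t(\s )\in H_t$, by Steps 1 and 2.
Hence $\s\in H\cdot (\G_{2s}\cap\G^{2t+3})$. Since $\G^3=\G$ and
$\G^{2N+3}$ is trivial, applying this for $t=1,\ldots ,N$ gives
$\G_{2s}=H$.

{\it Step 4: minimality}. For each listed subgroup we give a homomorphism
$\G_{2s}\ra (K,+)$ that is nonzero on it and zero on all the other listed
subgroups. For a free pair $(i,\alpha )$, take the coefficient of
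$D_{i,\alpha}$ in $\ell_1(\s )$. For a bound pair $(m(\alpha ),\alpha )$
with $|\alpha |=2s$, take $\CJ (\s )_\alpha$, which is additive on
$\G_{2s}$ by (\ref{chain}). $\Box$

\end{document}
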